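\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{One-sided kissing arrangements in twenty-four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-sided kissing number $B(n)$ counts the nonoverlapping unit balls that can touch a unit ball in ${\bf R}^n$ when all of them must stay on one side of a hyperplane tangent to it. Musin conjectured that $B(24)=144855$. We prove this for all arrangements in which the cosines of the angular distances are multiples of $1/4$, and we show that half of the Leech configuration is the only optimal one among them. The unrestricted conjecture is not settled here. We also show, with no restriction on the angles, that for large $n$ the number $B(n)$ differs by an exponential amount from each of the kissing numbers $k(n-1)$ and $k(n)$.
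\end{abstract}

\section{Introduction}

Place a unit ball at the origin of ${\bf R}^n$. The centers of nonoverlapping unit balls touching it form a {\em kissing arrangement}: a set $P$ with
$$x\cdot x=4,\qquad x\cdot y\le 2\qquad (x,y\in P,\ x\ne y).$$
The arrangement is {\em one-sided} if $x\cdot e\ge0$ for all $x\in P$, where $e$ is a fixed unit vector. The largest sizes of a kissing arrangement and of a one-sided kissing arrangement are denoted by $k(n)$ and $B(n)$.

The question goes back to L. Fejes T\'oth and H. Sachs \cite{FS}, who asked how many contacts per ball force a packing to have positive density. G. Fejes T\'oth \cite{GFT} found $B(3)=9$, and Musin \cite{Mus1} found $B(4)=18$. Musin noticed that in these dimensions $B(n)$ equals
$$\bar K(n):=\frac{k(n-1)+k(n)}2 .$$
He suggested that $B(n)/\bar K(n)\to1$, and conjectured that $B(5)=32$, $B(8)=183$ and $B(24)=144855$.

Bachoc and Vallentin \cite{BV} proved $B(8)=183$ and $B(5)\le33$ by semidefinite programming. Dostert, de Laat and Moustrou \cite{DLM} proved uniqueness in dimension 8. In dimension 24 their computation stopped at the numerical bound $158611$.

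The conjectured value comes from the set $L$ of the $196560$ minimal vectors of the Leech lattice. For $v\in L$, the numbers of $x\in L$ with $x\cdot v=0,\,1,\,2,\,4$ are
$$93150,\qquad 47104,\qquad 4600,\qquad 1,$$
and no other nonnegative value occurs \cite{CS}. So $L_+:=\{x\in L: x\cdot v\ge0\}$ has $144855$ points.

Call an arrangement {\em integral} if all its inner products are integers, that is, if all cosines are multiples of $1/4$. Denote by $k^\circ(n)$ and $B^\circ(n)$ the corresponding maxima over integral arrangements. The arrangements of $9$, $18$, $32$, $183$ and $144855$ points behind the values above are all integral. An integral arrangement need not come from a lattice packing, since the lattice it generates may contain vectors of squared length 2.

We prove in this paper that
$$B^\circ(24)=\frac{k^\circ(23)+k^\circ(24)}{2}=144855,$$
and that $L_+$ is the only optimal arrangement. This falls short of Musin's conjecture, which allows arbitrary angles. For arbitrary angles we obtain only the estimates for large $n$ in Section 2.

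\section{On one-sided kissing arrangements}

For a one-sided kissing arrangement $P$ put
$$A(P):=P\cap(-P).$$
This is a centrally symmetric kissing arrangement in the hyperplane $e^\perp$. In \cite[Theorem 1]{Mus1} the set $P$ is doubled by reflection in $e^\perp$. The set $L$ has no such symmetry, so we double by the antipodal map.

\begin{theorem}\label{anti}
Let $P\subset{\bf R}^n$ be a one-sided kissing arrangement with no inner product in the open interval $(-4,-2)$. Then $P\cup(-P)$ is a kissing arrangement, and
$$|P|=\frac{|P\cup(-P)|+|A(P)|}{2}\le \bar K(n).$$
\end{theorem}

\begin{proof}
If $x,y\in P$ and $x\ne -y$, then $x\cdot y\ge-2$, so $x\cdot(-y)\le2$. This gives the first claim. The equality is inclusion--exclusion, and $|A(P)|\le k(n-1)$.
\end{proof}

The hypothesis holds for every one-sided arrangement taken from a lattice packing.

The next two theorems need no hypothesis on the angles. In their proofs we rescale the points to unit length. We use the standard estimate that a cap $\{u:u\cdot v>c\}$, $0<c<1$, of the unit sphere in ${\bf R}^{n-1}$ has normalized measure at most $(1-c^2)^{(n-2)/2}$.

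\begin{theorem}\label{gaps}
For all sufficiently large $n$,
$$k(n-1)+1.01^n\le B(n)\le k(n)-1.01^n .$$
\end{theorem}

\begin{proof}
Let $P$ be a one-sided kissing arrangement. By Kabatiansky and Levenshtein \cite{KL}, $|P|\le2^{0.402n}$ for large $n$. Let $U$ be the set of unit vectors $u\in e^\perp$ such that $u\cdot x\le\sqrt{3/7}$ for all $x\in P$. The complement of $U$ has measure at most $|P|\,(4/7)^{(n-2)/2}$. This tends to zero because $\frac12\log_2\frac74>0.403$. So $U$ has measure at least $1/2$.

Take a maximal set $Y\subset U$ with pairwise inner products at most $1/7$. The caps $\{u:u\cdot y>1/7\}$, $y\in Y$, cover $U$. Hence, for large $n$,
$$|Y|\ge\tfrac12(49/48)^{(n-2)/2}>1.01^n .$$
Consider the points $\sqrt{7/12}\,y-\sqrt{5/12}\,e$, $y\in Y$. Their mutual inner products are at most $\frac1{12}+\frac5{12}=\frac12$. Their inner products with $P$ are at most $\sqrt{7/12}\sqrt{3/7}=\frac12$. So they can be added to $P$, which proves the right inequality.

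If $P$ is a maximum kissing arrangement in $e^\perp$, then the points $\sqrt{7/12}\,y+\sqrt{5/12}\,e$ can be added instead. This proves the left inequality.
\end{proof}

The next proof combines two known devices: averaging over rotations, and projecting a spherical strip to the equator (see \cite{BM}).

\begin{theorem}\label{ratio}
For all sufficiently large $n$, $\;k(n)\le3.6\,k(n-1)$.
\end{theorem}

\begin{proof}
Take a kissing arrangement of size $k(n)$ and a uniformly random unit vector $e$. Keep the points whose height $x\cdot e$ lies between $0.45/\sqrt n$ and $1.67/\sqrt n$. The expected proportion kept tends to $\Phi(1.67)-\Phi(0.45)>0.278>1/3.6$, where $\Phi$ is the standard normal distribution function.

Project the kept points along meridians to the equator. Two points of heights $u,v$ go to points with inner product at most
$$\frac{1/2-uv}{\sqrt{(1-u^2)(1-v^2)}} .$$
This is at most $1/2$ provided $u/v+v/u+3uv\le4$. The condition holds for large $n$, since $u/v+v/u<3.99$ and $uv=O(1/n)$. So the projections form a kissing arrangement in dimension $n-1$.
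\end{proof}

\begin{cor}
For all sufficiently large $n$, $\;2/3\le B(n)/\bar K(n)\le1.57$.
\end{cor}

\begin{proof}
For the lower bound use $B(n)\ge k(n)/2$ and $B(n)\ge k(n-1)$. For the upper bound use $B(n)\le k(n)$ and Theorem \ref{ratio}.
\end{proof}

\section{Delsarte's method with exceptional pairs}

We work on the sphere $x\cdot x=\nu$ in ${\bf R}^n$. Let $Q_k(t)$ be the monic multiple of the Gegenbauer polynomial $G_k^{(n)}(t/\nu)$. All expansions below follow from the classical formula
$$t^k=\sum_{0\le j\le k/2}\frac{k!\,\nu^{2j}}{2^j\,j!\,(k-2j)!\,\prod_{i=0}^{j-1}(n+2k-4j+2i)}\;Q_{k-2j}(t).$$

\medskip
\noindent{\bf Theorem (\cite{DGS,KL}).} {\em If $f=\sum f_kQ_k$ with all $f_k\ge0$, then every finite subset $X$ of the sphere satisfies}
$$f_0|X|^2\le\sum_{x,y\in X}f(x\cdot y).\eqno(1)$$

\medskip

Following Musin \cite{Mus2}, we allow some terms of the sum to be positive and bound their number geometrically. In an integral arrangement these exceptional terms come from the inner products $-3$ and $-4$.

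\begin{lemma}\label{local}
Let $P\subset{\bf R}^n$ be a kissing arrangement.

\noindent $1)$ If $v\cdot v=4$, then at most $8$ points $x\in P$ have $x\cdot v=3$, and at most $8$ have $x\cdot v=-3$.

\noindent $2)$ If $r\cdot r=2$, then at most $2(n-1)$ points $x\in P$ have $x\cdot r=2$.
\end{lemma}

\begin{proof}
1) Let $s$ be the sum of $m$ points with $x\cdot v=3$. Then $s\cdot v=3m$ and $s\cdot s\le 4m+2m(m-1)$. The Cauchy--Schwarz inequality gives $9m^2\le8m^2+8m$, so $m\le8$. For the second claim replace $v$ by $-v$.

2) The vectors $x-r$ are nonzero and lie in $r^\perp$. They satisfy $(x-r)\cdot(y-r)=x\cdot y-2\le0$ for $x\ne y$. There are at most $2(n-1)$ such vectors in dimension $n-1$.
\end{proof}

Sharp Delsarte bounds for subsets of $L$ under forbidden inner products were studied by Boyvalenkov, Cherkashin and Dragnev \cite{BCD}. The next theorem is of that type, and we claim no novelty for the number $93150$ in it.

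\begin{theorem}\label{equator}
Let $X\subset{\bf R}^n$ be a kissing arrangement. Suppose that $X$ is integral, or that $X=-X$ and $X$ has no inner product in $(0,1)$. Then $|X|\le93150$ if $n=23$, and $|X|\le51480$ if $n=22$.
\end{theorem}

\begin{proof}
Let $f(t)=t^2(t^2-1)(t^2-4)$. For $\nu=4$ we have
$$f=Q_6+\tfrac{85}{31}Q_4+\tfrac{244}{261}Q_2+\tfrac{64}{1035}\qquad(n=23),$$
$$f=Q_6+3Q_4+\tfrac{124}{91}Q_2+\tfrac{16}{143}\qquad(n=22).$$
Also $f(\pm4)=2880$ and $f(-3)=360$, while $f\le0$ at every other inner product of $X$.

Fix $x\in X$. If $-x\in X$, then no $y\in X$ has $x\cdot y=-3$, because $y\cdot(-x)\le2$ for $y\ne-x$. If $-x\notin X$, then at most 8 points $y$ have $x\cdot y=-3$, and $8\cdot360=2880$. In both cases $\sum_yf(x\cdot y)\le5760$. Now (1) gives $|X|\le5760/f_0$.
\end{proof}

The section of $L$ by $v^\perp$ shows that $k^\circ(23)=93150$.

\begin{theorem}\label{lines}
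Let $Z\subset{\bf R}^{24}$ be a finite set of vectors with $z\cdot z=4$ whose pairwise inner products lie in $\{0,\pm1,\pm2,\pm3\}$. Let $E$ be the number of unordered pairs with inner product $\pm3$. Then
$$|Z|\le98280+E/32 .$$
\end{theorem}

\begin{proof}
Let
$$h(t)=t^2(t^2-1)(t^2-4)(t^4-9t^2+16)=t^{10}-14t^8+65t^6-116t^4+64t^2.$$
For $n=24$ and $\nu=4$ the powers of $t$ expand as follows:
$$\begin{array}{c|cccccc}
&Q_{10}&Q_8&Q_6&Q_4&Q_2&Q_0\\ \hline
t^2&&&&&1&2/3\\
t^4&&&&1&24/7&16/13\\
t^6&&&1&15/2&96/7&320/91\\
t^8&&1&112/9&840/17&64&512/39\\
t^{10}&1&18&2240/19&5600/17&5760/17&768/13
\end{array}$$
Therefore
$$h=Q_{10}+4Q_8+\tfrac{1483}{171}Q_6+\tfrac{311}{34}Q_4+\tfrac{64}{119}Q_2+\tfrac{1024}{273}.$$
The polynomial $h$ vanishes at $0,\pm1,\pm2$. Moreover $h(4)=368640=98280\,h_0$ and $h(\pm3)=h(4)/64$. So (1) yields
$$|Z|^2\le98280\,(|Z|+E/32).$$
If $|Z|>98280$, divide by $|Z|$. Otherwise there is nothing to prove.
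\end{proof}

\section{$B^\circ(24)=144855$}

We now prove the main theorem.

\begin{theorem}\label{main}
An integral one-sided kissing arrangement in ${\bf R}^{24}$ has at most $144855$ points. Equality holds only for isometric copies of $L_+$.
\end{theorem}

We use three known facts. First, $k(24)=196560$ \cite{Lev,OdS}. Second, every kissing arrangement of that size is isometric to $L$ \cite{BS}. Third, $L$ is a spherical $11$-design \cite{DGS}: for a polynomial $w$ of degree at most 11, the sum $\sum_{x\in L}w(x\cdot v)$ is the same for all $v$ with $v\cdot v=4$.

\begin{lemma}\label{section}
Let $v\cdot v=4$. Then $|L\cap v^\perp|\le93150$, with equality only if $v\in L$.
\end{lemma}

\begin{proof}
The polynomial $w(t)=(16-t^2)(t^2-1)^2(t^2-4)^2$ is nonnegative on $[-4,4]$. Computing with a vector of $L$ in place of $v$, we find
$$\sum_{x\in L}w(x\cdot v)=93150\,w(0).$$
This gives the inequality. In the case of equality, every $x\cdot v$ lies in $\{0,\pm1,\pm2,\pm4\}$. For the polynomial $f$ of Theorem \ref{equator} the design property gives $\sum_{x\in L}f(x\cdot v)=5760\ne0$. So $x\cdot v=\pm4$ for some $x\in L$, that is, $v=\pm x$.
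\end{proof}

\begin{lemma}\label{nothree}
Let $P\subset{\bf R}^{24}$ be a one-sided kissing arrangement with no inner product in $(-4,-2)$. Suppose $A(P)$ has no inner product in $(0,1)$. Then $|P|\le144855$, with equality only for copies of $L_+$.
\end{lemma}

\begin{proof}
Theorems \ref{anti} and \ref{equator} give
$$|P|\le\frac{196560+93150}2=144855 .$$
In the case of equality we may assume that $P\cup(-P)=L$, and we have $|A(P)|=93150$. By Lemma \ref{section}, $2e\in L$ and $A(P)=L\cap e^\perp$. Every $x\in L$ with $x\cdot e>0$ belongs to $P$, since $-x$ does not. So $P$ is a copy of $L_+$.
\end{proof}

It remains to consider integral arrangements $P$ containing two points $p,q$ with $p\cdot q=-3$. The vector $r=p+q$ then satisfies
$$r\cdot r=2,\qquad r\cdot e\ge0,\qquad r\cdot x\in\{0,\pm1,\pm2\}\quad\mbox{for all }x\in P. \eqno(2)$$
The last property holds because $r\cdot x$ is an integer of absolute value at most $\sqrt8$.

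\begin{lemma}\label{vertical}
If $r$ is parallel to $e$, then $|P|\le113896$.
\end{lemma}

\begin{proof}
Here $r=\sqrt2\,e$, so $P$ is the union of the layers $P_j=\{x\in P:x\cdot r=j\}$, $j=0,1,2$. Theorem \ref{equator} gives $|P_0|\le93150$, and Lemma \ref{local} gives $|P_2|\le46$.

The vectors $x-r/2$, $x\in P_1$, lie on the sphere with $\nu=7/2$ in $r^\perp\cong{\bf R}^{23}$. Their pairwise inner products are the numbers $x\cdot y-1/2$, so they belong to
$$\{3/2,\ 1/2,\ -1/2,\ -3/2,\ -5/2,\ -7/2\}.$$
The polynomial
$$g(t)=(t+\tfrac52)(t^2-\tfrac14)(t^2-\tfrac94)
=Q_5+\tfrac52Q_4+\tfrac{50}{29}Q_3+\tfrac59Q_2+\tfrac29Q_1+\tfrac4{115}$$
is nonpositive on this set, and $g(7/2)=720$. By (1), $|P_1|\le720\cdot115/4=20700$. Adding the three bounds proves the lemma.
\end{proof}

In the remaining case, Theorem \ref{lines} applied to $P$ alone is too weak. We first enlarge the configuration by reflecting part of $A(P)$ in the hyperplane $r^\perp$.

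\begin{lemma}\label{slanted}
If $r$ is not parallel to $e$, then $|P|\le140362$.
\end{lemma}

\begin{proof}
Write $A=A(P)$, $|A|=2a$ and $|P\setminus A|=b$. Then $|P|=2a+b$, and $a\le46575$ by Theorem \ref{equator}.

\medskip
\noindent{\bf 1.} Let
$$C:=\{x-r:\ x\in A,\ x\cdot r=1\},\qquad c:=|C|.$$
The points of $A$ orthogonal to $r$ lie in the $22$-dimensional space $e^\perp\cap r^\perp$, so there are at most $51480$ of them. Half of the other points have $x\cdot r>0$, since $A=-A$. At most $46$ of those have $x\cdot r=2$. By (2),
$$c\ge\frac{2a-51480}2-46=a-25786.\eqno(3)$$

\medskip
\noindent{\bf 2.} The vectors of $C$ have squared length 4, and their inner products with $P$ are integers. For distinct $x,y\in A$ with $x\cdot r=y\cdot r=1$ we have $y\ne-x$, and therefore
$$(x-r)\cdot(y-r)=x\cdot y\in\{0,\pm1,\pm2\}.$$
No vector of $C$ belongs to $P\cup(-P)$. Indeed, $x-r$ has inner product 3 with $x\in P$, and $r-x$ has inner product 3 with $-x\in P$.

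\medskip
\noindent{\bf 3.} Let $Z$ consist of $C$, of $P\setminus A$, and of one point from each antipodal pair in $A$. By step 2, $Z$ satisfies the hypothesis of Theorem \ref{lines}, and $|Z|=a+b+c$.

We count the pairs in $Z$ with inner product $\pm3$. There are none inside $C$. By Lemma \ref{local}, each vector of $C$ forms at most $16$ such pairs with points of $P$. Inside $P$ only the value $-3$ can occur. It cannot involve a point of $A$, since the antipode of that point also lies in $P$. By Lemma \ref{local} again, there are at most $8b/2$ such pairs inside $P$. Thus $E\le4b+16c$, and Theorem \ref{lines} gives
$$a+b+c\le98280+\frac b8+\frac c2 .$$
Together with (3), this yields $12a+7b\le889384$. Hence
$$7|P|=14a+7b\le889384+2a\le982534=7\cdot140362 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $-3$ is not an inner product of $P$, apply Lemma \ref{nothree}. Otherwise Lemmas \ref{vertical} and \ref{slanted} give $|P|\le140362<144855$.
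\end{proof}

The theorem answers the question of Fejes T\'oth and Sachs for the corresponding class of packings.

\begin{cor}
Consider a nonempty packing of unit balls in ${\bf R}^{24}$ in which all squared distances between centers are even integers. If every ball touches at least $144856$ others, then the packing has positive lower density. The number $144856$ cannot be decreased.
\end{cor}

\begin{proof}
The neighbors of any ball form an integral kissing arrangement. Suppose that there are arbitrarily large open balls containing no center. Enlarge such a ball until its boundary meets a center, and take that center as the origin. If the enlarged ball has radius $R$ and center $-Re$, then every neighbor $x$ satisfies $x\cdot e\ge-2/R$.

Let $R\to\infty$ and pass to a convergent subsequence. We obtain an integral one-sided arrangement of $144856$ points, contrary to Theorem \ref{main}. So every ball of some fixed radius contains a center, and the lower density is positive.

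For sharpness take $v\in L$ and the points $x$ of the Leech lattice with $0\le x\cdot v\le4$. This packing lies in a slab, so its density is zero. The balls in its five layers have $144855$, $191958$, $196558$, $191958$ and $144855$ neighbors.
\end{proof}

\section{Conclusions}

For integral arrangements, Musin's relation between one-sided and ordinary kissing numbers holds exactly in dimension 24:
$$144855=B^\circ(24)=\frac{k^\circ(23)+k^\circ(24)}2=\frac{93150+196560}2 .$$

Lemma \ref{nothree} also says something about arbitrary arrangements. A one-sided kissing arrangement of $144856$ balls in ${\bf R}^{24}$ would have to contain one of the following:
\begin{itemize}
\item two points at an angle strictly between $120^\circ$ and $180^\circ$;
\item two antipodal pairs on the equator whose axes meet at an angle strictly between $\arccos(1/4)$ and $90^\circ$.
\end{itemize}
In a lattice packing only the second possibility can occur. Our argument does not exclude it, because the polynomial in Theorem \ref{equator} is positive on $(0,1)$. By Theorem \ref{anti}, Musin's bound for all lattice packings in ${\bf R}^{24}$ would follow if the lattice kissing number in dimension 23 were shown to be $93150$.

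The equalities $B(5)=32$ and $B(24)=144855$, and the limit $B(n)/\bar K(n)\to1$, remain open.

\end{document}
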